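\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}

\title{The maximum size of a hamiltonian graph with no cycle of a given length: on a problem of Hendry and Brandt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1995, Hendry and Brandt considered the maximum number $f(n,\ell)$ of edges in a hamiltonian graph of order $n$ with no cycle of length $\ell$, and determined it for $\ell=5$ and odd $n\ge 11$. We determine $f(n,\ell)$ up to $o(n^2)$ whenever $n-\ell\to\infty$. For odd $n$ and odd $\ell\le(\frac13-c)n$, with $c>0$ fixed and $n$ large, we prove the exact formula $f(n,\ell)=\frac{(n-\ell+2)^2}{4}+2\ell-5$. The constant $\frac13$ is best possible.
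\end{abstract}

\section{Introduction}

A graph of order $n$ is hamiltonian if it has a cycle of length $n$, and pancyclic if it has a cycle of each length $3,\dots,n$. Bondy~\cite{Bondy} showed in 1971 that a hamiltonian graph with at least $\frac{n^2}{4}$ edges is pancyclic, unless it is $K_{\frac n2,\frac n2}$. H\"aggkvist, Faudree and Schelp~\cite{HFS} showed that more than $\frac{(n-1)^2}{4}+1$ edges suffice in the non-bipartite case, and Entringer and Schmeichel~\cite{ES} found a bipartite analogue. For related results on graphs that need not be hamiltonian, see~\cite{BT,BFG,GHS}.

These theorems produce all possible lengths at once. A single prescribed length may be forced by far fewer edges. For $3\le\ell\le n-1$, let $f(n,\ell)$ be the maximum number of edges in a hamiltonian graph of order $n$ with no cycle of length $\ell$.

\begin{problem}[Hendry, Brandt~\cite{HB}]
Determine $f(n,\ell)$.
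\end{problem}

By Bondy's theorem $f(n,\ell)\le\frac{n^2}{4}$, with equality if $n$ is even and $\ell$ is odd. For odd $n$, the result of~\cite{HFS} gives $f(n,3)=\frac{(n-1)^2}{4}+1$. Hendry and Brandt~\cite{HB} proved that $f(n,5)=\frac{(n-3)^2}{4}+5$ for odd $n\ge11$. For other lengths they gave lower bounds, many of which they conjectured to be sharp. A recent theorem of Wang and Wang~\cite{WW} implies that $f(n,\ell)<\frac{(n-\ell+2)^2}{4}+\binom{\ell-1}{2}$ when $n$ and $\ell\ge5$ are odd and $n\ge4\ell^3$.

Our first result is an asymptotic solution for all lengths that are not within a bounded distance of $n$. For $x=j\ell+y$, where $j\ge0$ is an integer and $0\le y<\ell$, let $g(x,\ell)=\frac12(j\ell^2+y^2)$. Put
\[
\Phi(n,\ell)=
\begin{cases}
\frac{n^2}{4} & \text{if $n$ is even and $\ell$ is odd},\\[1mm]
\frac{(n-\ell)^2}{4} & \text{if $n$ and $\ell$ are odd and $\ell\le\frac n3$},\\[1mm]
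\frac{\ell^2+(n-\ell)^2}{4} & \text{if $n$ is odd, $\ell$ is even and $\ell\ge\frac n2$},\\[1mm]
g(n-\ell,\ell) & \text{otherwise}.
\end{cases}
\]

\begin{theorem}\label{thm:asym}
For every $\gamma>0$ there is a constant $K$ such that
\[
|f(n,\ell)-\Phi(n,\ell)|\le\gamma n^2\qquad\text{whenever }3\le\ell\le n-K.
\]
\end{theorem}

In the second case of the definition of $\Phi$ we obtain the exact value. This extends the theorem of Hendry and Brandt from $\ell=5$ to odd lengths that may grow linearly with $n$.

\begin{theorem}\label{thm:exact}
For every $c>0$ there is a constant $n_0$ such that, if $n\ge n_0$ and $\ell$ are odd and $5\le\ell\le(\frac13-c)n$, then
\[
f(n,\ell)=\frac{(n-\ell+2)^2}{4}+2\ell-5.
\]
\end{theorem}

Section~\ref{sec:remarks} shows that $K$ must grow as $\gamma\to0$, and that $\frac13$ cannot be increased. The contribution of both theorems lies in the upper bounds; we claim no novelty for the constructions.

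Both proofs rest on Theorem~\ref{thm:structure}, which finds long runs of cycle lengths in an arbitrary dense hamiltonian graph. To prove it we regularize the graph with respect to intervals of a Hamilton cycle, as Cooper~\cite{Cooper} did for permutations. We then turn connected subgraphs of the reduced graph into cycles, in the spirit of {\L}uczak~\cite{Luczak}. Rerouting a Hamilton cycle along chords with nearby ends is a familiar device, used for instance in~\cite{GKN}.

\section{Preliminaries}

Graphs are finite and simple unless they are called multigraphs. We write $e(G)$ for the number of edges of $G$, $G[X]$ for the subgraph induced by $X$, and $C_\ell$ for the cycle of length $\ell$. A graph is $C_\ell$-free if it has no cycle of length $\ell$.

A hamiltonian graph $G$ of order $n$ will have vertex set $[n]=\{1,\dots,n\}$ and Hamilton cycle $H=12\cdots n1$. An \emph{interval} is a set of consecutive integers in $[n]$, and its length is its cardinality. The \emph{type} of an edge $xy$ is $x+y+1$ modulo $2$. Thus the edges $i(i+1)$ have type $0$, and the edge $n1$ has type $n$ modulo $2$. Each vertex of a cycle lies on two of its edges, so
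\begin{equation}\label{eq:type}
\text{the length of a cycle has the parity of the sum of the types of its edges.}
\end{equation}

We need three known theorems on cycles and one on spanning trees.

\begin{lemma}[Bondy~\cite{Bondy}]\label{lem:Bondy}
A hamiltonian graph of order $n$ with more than $\frac{n^2}{4}$ edges is pancyclic.
\end{lemma}

\begin{lemma}[Woodall~\cite{Woodall}]\label{lem:Woodall}
A graph of order $n$ with more than $\frac{n^2}{4}$ edges contains $C_\ell$ for all $3\le\ell\le\frac{n+3}{2}$.
\end{lemma}

\begin{lemma}[Brandt, Faudree, Goddard~\cite{BFG}]\label{lem:BFG}
A non-bipartite graph of order $n$ with minimum degree at least $\frac{n+2}{3}$ has girth at most $4$, and has cycles of all lengths from its girth to the length of its longest cycle.
\end{lemma}

\begin{lemma}[Win~\cite{Win}]\label{lem:Win}
Let $D\ge2$ be an integer. A connected graph of order at most $k$ and minimum degree at least $\frac kD$ has a spanning tree of maximum degree at most $D$.
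\end{lemma}

The next lemma will let us adjust the length of a cycle in steps of two.

\begin{lemma}\label{lem:fan}
Let $F$ be a bipartite graph whose classes $A$ and $A'$ are linearly ordered and have at most $z$ vertices each. Suppose that $e(F)\ge dz^2$ and $dz\ge10$. Then $F$ contains a path $x_1y_1x_2\cdots y_{j-1}x_j$ with $x_1\in A$ and $j\ge\frac{d^2z}{10}$, and a further vertex $y_0$ adjacent to all of $x_1,\dots,x_j$. Moreover, $x_1$ precedes the other $x_i$, and $y_0$ precedes the other $y_i$.
\end{lemma}

\begin{proof}
A graph with $v$ vertices and $e$ edges has a subgraph of minimum degree at least $\frac ev$. Take $F_1\subseteq F$ of minimum degree at least $\frac{dz}{2}$, and let $y_0$ be its first vertex in $A'$. At least $\frac{dz}{2}(\frac{dz}{2}-1)\ge\frac{d^2z^2}{5}$ edges of $F_1-y_0$ meet $N_{F_1}(y_0)$. These edges contain a subgraph $F_2$ of minimum degree at least $\frac{d^2z}{10}$.

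Let $x_1$ be the first vertex of $F_2$ in $A$, and take a maximal path of $F_2$ starting at $x_1$. It contains all neighbors in $F_2$ of its last vertex, so it has at least $\frac{d^2z}{10}$ vertices in $A$. Delete the last vertex if it lies in $A'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:asym}}\label{sec:asym}

We first prove the following structural result.

\begin{theorem}\label{thm:structure}
For every $\eps>0$ there is a constant $w_0$ with the following property. Let $G$ be a hamiltonian graph of order $n$, let $U$ be the union of two disjoint intervals of the same length $w\ge w_0$, and put $\nu=|U|$. Then there are disjoint sets $D_1,D_2,\ldots\subseteq U$, and a graph $F\subseteq G$ on their union with no edges between different sets $D_i$, such that the following hold for $a=\sum_i|D_i|$ and all integers $t$.
\begin{itemize}
\item[(i)] $e(F)\ge e(G[U])-\eps\nu^2$.
\item[(ii)] Let $\eps\nu\le t\le|D_i|-\eps\nu$. If $t$ is even or $F[D_i]$ is non-bipartite, then $C_t\subseteq G$.
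\item[(iii)] Let $\eps\nu\le t\le a-\eps\nu$. If $t$ is even or $F$ is non-bipartite, then $C_{n-t}\subseteq G$.
\end{itemize}
\end{theorem}

\begin{proof}
Choose $\delta\le\min\{\frac\eps6,\frac1{10}\}$ such that $\frac1\delta$ is a positive integer, and put
\[
\Delta=\frac2\delta+4,\qquad q=\frac4{\delta^2},\qquad d=\frac\delta4,\qquad r=\frac{80q}{d^2},\qquad T=\frac{r^2}{\delta^3}+1.
\]
Then $q$ divides $r$ and $\Delta+2\le\delta q$. Let $w_0$ be large in terms of these constants.

Shorten the two intervals by fewer than $r^T$ vertices each, so that their common length is divisible by $r^T$. For $1\le i\le T$, let $\mathcal P_i$ be obtained by splitting each of them into $r^i$ equal intervals. Let $\rho_\tau(I,J)$ be the proportion of pairs in $I\times J$ that are edges of type $\tau$, and put
\[
E_i=\frac1{|\mathcal P_i|^2}\sum_{I,J\in\mathcal P_i}\ \sum_{\tau\in\{0,1\}}\rho_\tau(I,J)^2\in[0,1].
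\]
The density of a pair is the mean of the densities of its subpairs. Hence
\[
E_{i+1}-E_i=\frac1{|\mathcal P_{i+1}|^2}\sum_{I',J'\in\mathcal P_{i+1}}\ \sum_\tau\bigl(\rho_\tau(I',J')-\rho_\tau(I,J)\bigr)^2,
\]
where $I,J\in\mathcal P_i$ contain $I',J'$, respectively. Fix $i<T$ with $E_{i+1}-E_i\le\frac{\delta^3}{r^2}$. Call the members of $\mathcal P_i$ \emph{cells}, and let $k$ be their number and $m$ their length. Then $k\ge\frac1\delta$, $m\le\delta\nu$, and $r$ divides $m$.

Call $(I,J,\tau)$ \emph{irregular} if $|\rho_\tau(I',J')-\rho_\tau(I,J)|>\delta$ for some $I',J'\in\mathcal P_{i+1}$ with $I'\subseteq I$ and $J'\subseteq J$. Each irregular triple contributes at least $\frac{\delta^2}{k^2r^2}$ to $E_{i+1}-E_i$, so there are at most $\delta k^2$ of them. Join distinct cells $I$ and $J$ by a \emph{link} of type $\tau$ if $(I,J,\tau)$ is not irregular and $\rho_\tau(I,J)\ge2\delta$.

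Put $z=\frac mq$ and $b=\frac{4m}{r}=\frac{d^2z}{20}$. If a subinterval of a cell has length at least $b$, then the members of $\mathcal P_{i+1}$ inside it cover at least half of it. Therefore every link satisfies
\begin{equation}\label{eq:link}
\rho_\tau(A,A')\ge d\quad\text{for all intervals $A\subseteq I$ and $A'\subseteq J$ of length at least $b$.}
\end{equation}

In the multigraph of cells and links, repeatedly delete a cell with fewer than $\delta k$ distinct neighbors, and let $R$ be what remains. Let $D_1,D_2,\dots$ be the unions of the cells in the components of $R$. For each link of $R$, put into $F$ all edges of $G$ of its type between its two cells.

An edge of $G[U]$ outside $F$ meets a discarded vertex, lies inside a cell, belongs to an irregular triple, belongs to a triple of density less than $2\delta$, or belongs to a deleted link. These five kinds account for at most $\delta\nu^2$, $\delta\nu^2$, $\delta\nu^2$, $2\delta\nu^2$ and $\delta\nu^2$ edges, respectively. This proves (i), and we may now assume that $R$ is non-empty.

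List the cells of $R$ in their cyclic order on $H$. The subpath of $H$ from the last vertex of one cell to the first vertex of the next is called an \emph{arc}. We also regard it as an edge joining these two cells. A \emph{scheme} is a connected multigraph $M$ on some cells of $R$ with the following properties:
\begin{itemize}
\item its edges are copies of links of $R$, together with either all arcs or no arcs;
\item its degrees are even and at most $\Delta$;
\item each of its cells is incident with at least two copies of links.
\end{itemize}
Let $\tau(M)$ be the sum of the types of the links of $M$, counted with multiplicity. Let $a_M$ be the number of vertices of $G$ in its cells.

\begin{claim}\label{cl:scheme}
Let $M$ be a scheme and let $\sigma$ be an integer with $\delta\nu\le\sigma\le a_M-3\delta\nu$. If $M$ has no arcs and $\sigma\equiv\tau(M)\pmod2$, then $C_\sigma\subseteq G$. If $M$ has all arcs and $a-\sigma\equiv\tau(M)\pmod2$, then $C_{n-a+\sigma}\subseteq G$.
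\end{claim}

\begin{proof}
An Euler tour of $M$ pairs up the ends of edges at each cell. We may assume that it never pairs two ends of arcs. Indeed, if it does so at a cell $I$, then it visits $I$ a second time. Reversing the closed trail between these two visits separates the two ends, and changes no pair at any other cell.

Fix a cell of $M$, of degree $2h$. Number the ends at this cell as $e_1,\dots,e_{2h}$ so that $e_{2i-1}$ is paired with $e_{2i}$. If $M$ has arcs, then $h\ge2$, and we let $e_1$ and $e_{2h}$ belong to the arcs at the first and the last vertex of the cell, respectively. Split the cell into $q$ intervals of length $z$, called \emph{zones} and numbered from left to right. Assign zone $1$ to $e_1$, zone $2$ to $e_2$, and zone $q-2h+i$ to $e_i$ for $i\ge3$.

Suppose that each copy of a link is represented by an edge of $G$ of the same type between the same cells, and each arc by itself. Then each end $e_i$ corresponds to a vertex $v_i$ of its cell. If $v_1<\dots<v_{2h}$ in every cell, then the paths $v_{2i-1}(v_{2i-1}+1)\cdots v_{2i}$, which we call \emph{segments}, are disjoint. The segments and the representatives then form a single cycle of $G$, which follows the Euler tour.

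Let $\lambda$ be the number of vertices on the segments. Without arcs, the cycle has length $\lambda$, and $\lambda\equiv\tau(M)$ by~\eqref{eq:type}. With arcs, it has length $n-a+\lambda$, and this is congruent to $n+\tau(M)$ because the edge $n1$ lies on an arc. In both cases
\begin{equation}\label{eq:parity}
\lambda\equiv\sigma\pmod2.
\end{equation}

We now choose the representatives. Call one copy of a link, and its two cells, \emph{special}. Let $A$ and $A'$ be the zones of its ends. Order each of these zones increasingly if the corresponding end has even index, and decreasingly otherwise. By~\eqref{eq:link}, Lemma~\ref{lem:fan} applies to the edges between $A$ and $A'$ that have the type of the special link. Represent the special link by the edge $x_1y_0$ given by the lemma.

To every other end of a link assign a \emph{window}, initially the first $b$ vertices of its zone. Using~\eqref{eq:link}, represent each non-special link by an edge between its two windows. The segments now lie in at most $\Delta$ zones of each cell, so $\lambda\le\delta a_M\le\sigma$.

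Next, in each non-special cell in turn, slide the window of $e_2$ to the right, one vertex at a time, until it consists of the last $b$ vertices of zone $q-\Delta$. After each step, choose a new representative for the one link concerned. The inequalities $v_1<\dots<v_{2h}$ are preserved. In one step, two of the chosen vertices move by at most $b$ each, so $\lambda$ changes by at most $2b$. At the end, the first segment of each non-special cell covers at least $q-\Delta-2\ge(1-\delta)q$ zones. Thus
\[
\lambda\ge(1-\delta)(a_M-2m)\ge a_M-3\delta\nu\ge\sigma.
\]
Hence at some stage $\sigma-2b\le\lambda\le\sigma$. By~\eqref{eq:parity}, we then have $\sigma-\lambda=2(i-1)$ for an integer $i$ with $1\le i\le b+1\le\frac{d^2z}{10}$.

No window in a special cell has moved. So the cycle meets $A$ only in $x_1$ and the vertices preceding it, and meets $A'$ only in $y_0$ and the vertices preceding it. We may therefore replace the edge $x_1y_0$ by the path $x_1y_1x_2\cdots x_iy_0$. This adds exactly $\sigma-\lambda$ vertices and gives the required cycle.
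\end{proof}

Every component of $R$ has at least two cells, and by Lemma~\ref{lem:Win} it has a spanning tree of maximum degree at most $\frac1\delta$. Suppose that $F[D_i]$ is non-bipartite. By~\eqref{eq:type}, an odd cycle of $F[D_i]$ projects to a closed walk of $R$ with odd type sum. The links used an odd number of times by this walk decompose into cycles, possibly of length two. One of these cycles, say $Q_i$, has odd type sum.

For (ii), let $M$ consist of two copies of the spanning tree of the component of $D_i$, together with $Q_i$ if $t$ is odd, and take $\sigma=t$. For (iii), let $M$ consist of all arcs and two copies of each spanning tree, together with one cycle $Q_i$ if $t$ is odd, and take $\sigma=a-t$. In both cases $M$ is a scheme with $\tau(M)\equiv t\pmod 2$, and Claim~\ref{cl:scheme} completes the proof.
\end{proof}

From now on we write $N=n-\ell$. The lower bounds come from three constructions.

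\begin{lemma}\label{lem:lower}
Let $3\le\ell\le n-1$.
\begin{itemize}
\item[(i)] $f(n,\ell)\ge g(N,\ell)-3n$.
\item[(ii)] If $n$ is odd and $\ell$ is even, then $f(n,\ell)\ge\frac12g(n,\ell)-3n$.
\item[(iii)] If $n$ and $\ell$ are odd, then $f(n,\ell)\ge\frac{(N+2)^2}{4}+2\ell-5$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Start with the cycle $H$. Split $[N]$ into intervals of length $\ell-1$ and at most one shorter interval, and make each of them a clique. A cycle that does not lie inside one clique uses every edge of $H$ outside the cliques, so it has more than $\ell$ vertices. The graph is therefore $C_\ell$-free. It has at least $g(N,\ell-1)-n$ edges, and Lemma~\ref{lem:g}(ii) gives the bound.

(ii) Split $[n]$ in the same way, and add to $H$ all pairs of opposite parity inside each interval. A cycle that does not lie inside one interval uses the edge $n1$, which is the only edge of type $1$. Such a cycle is odd by~\eqref{eq:type}. The graph has at least $\frac12g(n,\ell-1)-n$ edges, and we conclude as before.

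(iii) Put $h=\frac{N+2}{2}$ and $k=\frac{\ell-1}{2}$. Take $k$ layers $\{x_i,y_i\}$, join consecutive layers completely, and add the edge $x_ky_k$. Take a disjoint copy of $K_{h,h-1}$. Join $x_1$ to one vertex of its larger class, and $y_1$ to the other $h-1$ vertices of that class. The resulting graph has $n$ vertices and $h^2+2\ell-5$ edges, and the path $x_1\cdots x_ky_k\cdots y_1$ extends to a Hamilton cycle.

Every odd cycle uses $x_ky_k$. If it stays in the layers, it has at most $\ell-1$ vertices. Otherwise, follow it in both directions from $x_ky_k$ until it first leaves the layers. Each of the two paths meets every layer, and they leave from $x_1$ and $y_1$, which have no common neighbor outside the layers. So the cycle has at least $\ell+1$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
If $n$ is even and $\ell$ is odd, then $f(n,\ell)=\frac{n^2}{4}$ by Lemma~\ref{lem:Bondy} and the graph $K_{\frac n2,\frac n2}$. We exclude this case. Assume that $\gamma\le\frac14$, put $\eps=\frac{\gamma^2}{20}$, and let $K$ be large in terms of $\gamma$. The lower bound follows from Lemmas~\ref{lem:lower} and~\ref{lem:g}(iii). For the upper bound, let $G$ be a hamiltonian $C_\ell$-free graph of order $n$. We may assume that $e(G)>\gamma n^2$.

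\medskip\noindent
{\bf Case 1.} $\ell<\eps n$.

If $\ell$ is odd, then $e(G)\le\frac{n^2}{4}\le\Phi(n,\ell)+\eps n^2$ by Lemma~\ref{lem:Bondy}. Suppose that $\ell$ is even. Apply Lemma~\ref{lem:fan}, with $z=n$ and $d=\frac\gamma2$, to a bipartite subgraph with at least half of the edges of $G$. The cycles $y_0x_1y_1\cdots x_iy_0$ have all even lengths from $4$ to $\eps n$, a contradiction.

\medskip\noindent
{\bf Case 2.} $N<\eps n$.

If $N$ is odd, then $n$ is odd and $\ell$ is even, and again $e(G)\le\frac{n^2}{4}\le\Phi(n,\ell)+\eps n^2$. Suppose that $N$ is even, and put $w=\lceil N/\gamma\rceil$. Then $K\le w\le\frac{2N}{\gamma}\le\frac{\gamma n}{10}$. Split $[n]$ into intervals of length $w$ and a remainder of fewer than $w$ vertices. At most $2wn\le\frac{\gamma n^2}{2}$ edges lie inside an interval or meet the remainder. As there are at most $\frac{n^2}{2w^2}$ pairs of intervals, some pair is joined by at least $\gamma w^2$ edges.

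Apply Theorem~\ref{thm:structure} to the union of this pair, so that $\nu=2w$. We get $\frac{a^2}{2}\ge e(F)\ge\frac{\gamma\nu^2}{8}$, and hence $a\ge\frac{\sqrt\gamma}{2}\nu\ge\gamma\nu$. Consequently
\[
\eps\nu\le\frac{\gamma\nu}{4}\le N\le\frac{\gamma\nu}{2}\le a-\eps\nu.
\]
Theorem~\ref{thm:structure}(iii) now gives a cycle of length $n-N=\ell$, a contradiction.

\medskip\noindent
{\bf Case 3.} $\ell\ge\eps n$ and $N\ge\eps n$.

Apply Theorem~\ref{thm:structure} with $U=[2\lfloor\frac n2\rfloor]$. Since $G$ is $C_\ell$-free,
\begin{gather}
e(G)\le e(F)+2\eps n^2,\label{eq:F}\\
|D_i|\le\ell+\eps n\quad\text{unless $\ell$ is odd and $F[D_i]$ is bipartite},\label{eq:D}\\
a\le N+\eps n\quad\text{unless $N$ is odd and $F$ is bipartite}.\label{eq:a}
\end{gather}

Suppose first that $\ell$ is even. If $n$ is odd and $F$ is bipartite, then Lemma~\ref{lem:g}(ii) gives
\[
e(F)\le\frac14\sum_i|D_i|^2\le\frac12g(n,\ell)+\eps n^2.
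\]
Otherwise $a\le N+\eps n$, and the same lemma gives $e(F)\le\frac12\sum_i|D_i|^2\le g(N,\ell)+2\eps n^2$.

Suppose next that $\ell$ and $n$ are odd, so that $a\le N+\eps n$. Call $D_i$ \emph{large} if $|D_i|>\ell+\eps n$, and let $a'$ be the total size of the large sets. By~\eqref{eq:D}, they span a bipartite subgraph of $F$, which has at most $\frac{a'^2}{4}$ edges. In particular,
\begin{equation}\label{eq:mixed}
e(F)\le\frac{a'^2}{4}+\frac{(a-a')(\ell+\eps n)}{2}.
\end{equation}
If $a'>2\ell$, this gives $e(F)\le\frac{aa'}{4}+\frac{\eps n^2}{2}\le\frac{N^2}{4}+2\eps n^2$. If $a'\le2\ell$, apply Lemma~\ref{lem:g}(ii) to two copies of $\frac{a'}{2}$ and the sizes of the sets that are not large. This gives $e(F)\le g(N,\ell)+2\eps n^2$.

In every case, \eqref{eq:F} and Lemma~\ref{lem:g}(iii) yield $e(G)\le\Phi(n,\ell)+4\eps n^2\le\Phi(n,\ell)+\gamma n^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}

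Write $\varphi(x)=\frac{(x-\ell+2)^2}{4}+2\ell-5$. Lemma~\ref{lem:lower}(iii) gives $f(n,\ell)\ge\varphi(n)$. Let $n$ be large and let $G$ be a hamiltonian $C_\ell$-free graph of order $n$ with $e(G)\ge\varphi(n)>\frac{N^2}{4}$. We show that $e(G)\le\varphi(n)$. Note that $N\ge\frac{2n}{3}$ and $N-2\ell\ge3cn$. Put $\eta=10^{-6}$.

\begin{claim}\label{cl:stable}
$G$ has a bipartite subgraph with at most $(1+\eta)N$ vertices and at least $(1-\eta)\frac{N^2}{4}$ edges.
\end{claim}

\begin{proof}
Let $\eps>0$ be small in terms of $c$ and $\eta$. Suppose first that $\ell\ge\eps n$. Then \eqref{eq:F}--\eqref{eq:mixed} hold for this $\eps$. As $a'\le a\le N+\eps n$, we obtain
\[
\frac{N^2}{4}-2\eps n^2\le e(F)\le\frac{a'N}{4}+\frac{(a-a')\ell}{2}+\frac{\eps n^2}{2}\le\frac{N^2}{4}-\frac{(a-a')(N-2\ell)}{4}+\eps n^2.
\]
Hence $a-a'\le\frac{4\eps n}{c}$. So the large sets span a bipartite subgraph of $F$ with at most $N+\eps n$ vertices and at least $\frac{N^2}{4}-2\eps n^2-\frac{2\eps n^2}{c}$ edges, as required.

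Suppose next that $\ell<\eps n$. Repeatedly delete a vertex whose current degree is less than $\frac{2n}{5}$. If this can be done $t=10\ell+1\le\frac n5$ times, then Lemma~\ref{lem:Woodall} gives
\[
e(G)\le\frac{2nt}{5}+\frac{(n-t)^2}{4}\le\frac{n^2}{4}-\frac{nt}{20}<\frac{N^2}{4},
\]
which is false. So the process stops at a graph of minimum degree at least $\frac{2n}{5}$, with at most $n\le N+\eps n$ vertices and at least $\frac{N^2}{4}-4\eps n^2$ edges. This graph has a cycle longer than $\frac{2n}{5}>\ell$. By Lemma~\ref{lem:BFG}, it is bipartite.
\end{proof}

The sizes of the two classes in Claim~\ref{cl:stable} differ by at most $2\sqrt\eta\,N$, and at most $\eta N^2$ pairs between them are non-edges. Delete the vertices with more than $0.01N$ non-neighbors in the opposite class; there are at most $100\eta N$ of them in each class. We obtain disjoint sets $X_1$ and $Y_1$ of sizes between $0.49N$ and $0.51N$, such that each vertex of either set has at least $0.48N$ neighbors in the other.

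Let $X\supseteq X_1$ be the set of vertices of $G$ with at least $0.4N$ neighbors in $Y_1$. Let $Y\supseteq Y_1$ be the set of vertices with at least $0.4N$ neighbors in $X_1$, and put $B=X\cup Y$.

\begin{claim}\label{cl:paths}
The sets $X$ and $Y$ are disjoint and independent. In $G[B]$, two vertices of the same class are joined by paths of all even lengths from $2$ to $\ell-1$. Two vertices of different classes are joined by paths of all odd lengths from $3$ to $\ell$.
\end{claim}

\begin{proof}
Any two vertices of $X$ have at least $0.29N$ common neighbors in $Y_1$, while $\frac\ell2\le0.25N$. Let $x,x'\in X$ be distinct and let $2\le 2j<\ell$. Place $j-1$ further vertices of $X_1$ in a sequence between $x$ and $x'$, and connect consecutive terms through new common neighbors in $Y_1$. This gives a path of length $2j$ from $x$ to $x'$, which can be chosen to avoid any one other vertex. The same holds for $Y$.

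Taking $2j=\ell-1$ shows that $X$ and $Y$ are independent. They are disjoint because each vertex of $Y$ has a neighbor in $X$. Finally, to join $x\in X$ to $y\in Y$, take an even path that avoids $y$ and runs from $x$ to a neighbor of $y$ in $X_1\setminus\{x\}$.
\end{proof}

An \emph{ear} is a path of positive length whose ends lie in $B$ and whose inner vertices lie outside $B$. An ear is \emph{bad} if it has odd length and its ends are in the same class, or it has even length and its ends are in different classes. The odd cycle $H$ splits into ears, and at least one of them is bad. Let $P=w_0w_1\cdots w_p$ be a shortest bad ear. By Claim~\ref{cl:paths}, a bad ear of length at most $\ell-2$ would extend to a cycle of length $\ell$. Thus $p\ge\ell-1\ge4$.

A \emph{chord} of $P$ is an edge $w_iw_{i+s}$ with $2\le s\le p-1$, and $s$ is its \emph{span}. Put $S=V(G)\setminus(B\cup V(P))$.

\begin{claim}\label{cl:ear}
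\begin{itemize}
\item[(i)] Every chord has even span, no chord has span $\ell-1$, and at most two chords have any given span.
\item[(ii)] Suppose that $v\in B\setminus\{w_0,w_p\}$ is adjacent to an inner vertex $w_i$. Then either $i=1$ and $v$ is in the class of $w_0$, or $i=p-1$ and $v$ is in the class of $w_p$.
\item[(iii)] $|S|\le0.02N+2$, and every vertex of $S$ has degree at most $0.43N$.
\end{itemize}
\end{claim}

\begin{proof}
(i) A chord of odd span gives a shorter bad ear, and a chord of span $\ell-1$ gives $C_\ell$. Consider two chords $w_iw_{i+s}$ and $w_jw_{j+s}$ with $i<j$. If $j\ge i+s$, then using both gives a bad ear of length $p-2(s-1)<p$. So $j<i+s$, and
\[
w_0\cdots w_i\,w_{i+s}w_{i+s-1}\cdots w_j\,w_{j+s}\cdots w_p
\]
is a bad ear of length $p-2(j-i-1)$. Hence $j=i+1$, which rules out a third chord of span $s$.

(ii) Exactly one of the ears $w_0\cdots w_iv$ and $vw_i\cdots w_p$ is bad. If $2\le i\le p-2$, then both are shorter than $P$, which is impossible. If $i=1$, then the ear $w_0w_1v$ is not bad, so $v$ is in the class of $w_0$. The case $i=p-1$ is symmetric.

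(iii) At most $n-0.98N-(\ell-2)=0.02N+2$ vertices lie neither in $X_1\cup Y_1$ nor in the interior of $P$. This bounds $|S|$. Let $v\in S$. There is no bad ear of length $2$, so the neighbors of $v$ in $B$ lie in one class. As $v\notin B$, fewer than $0.4N$ of them lie in $X_1\cup Y_1$. Two neighbors $w_i,w_j$ of $v$ with $j-i\ge4$ even would give a shorter bad ear, so $v$ has at most four neighbors on $P$. Its degree is therefore at most $0.42N+6\le0.43N$.
\end{proof}

\begin{claim}\label{cl:count}
$e(G-S)\le\varphi(n')$, where $n'=n-|S|$.
\end{claim}

\begin{proof}
Let $\chi$ be the number of chords of $P$. Let $\alpha$ and $\beta$ be the numbers of neighbors of $w_1$ and $w_{p-1}$, respectively, in $B\setminus\{w_0,w_p\}$. By Claim~\ref{cl:ear}(ii),
\[
e(G-S)=e(G[B])+\alpha+\beta+p+\chi,\qquad |B|=n'-p+1.
\]
By Claim~\ref{cl:ear}(i), $\chi\le p-1$. If $p\le\ell+1$, then the only possible spans are $2,4,\dots,\ell-3$, and so $\chi\le\ell-3$.

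\medskip\noindent
{\bf Case 1.} $p=\ell-1$.

We may assume that $w_0\in X$ and $w_p\in Y$. None of the $\alpha+1$ neighbors of $w_1$ in $X$ is adjacent to one of the $\beta+1$ neighbors of $w_{p-1}$ in $Y$, since this would create $C_\ell$. Hence
\[
e(G-S)\le\frac{|B|^2}{4}-(\alpha+1)(\beta+1)+\alpha+\beta+2\ell-4\le\frac{|B|^2}{4}+2\ell-5=\varphi(n').
\]

\noindent
{\bf Case 2.} $p=\ell$.

We may assume that $w_0,w_p\in X$. A common neighbor of $w_1$ and $w_{p-1}$ in $X$ would create $C_\ell$, so $\alpha+\beta\le|X|-2$. Hence
\[
e(G-S)\le|X|(|Y|+1)+2\ell-5\le\frac{(|B|+1)^2}{4}+2\ell-5=\varphi(n').
\]

\noindent
{\bf Case 3.} $p=\ell+1$.

The ends of $P$ lie in different classes, so $\alpha+\beta\le|X|+|Y|-2$. Hence
\[
e(G-S)\le(|X|+1)(|Y|+1)+2\ell-5\le\frac{(|B|+2)^2}{4}+2\ell-5=\varphi(n').
\]

\noindent
{\bf Case 4.} $p=\ell+1+j$ with $j\ge1$.

The edges counted by $e(G[B])+\alpha+\beta$ form a bipartite graph on $|B|+2$ vertices. Since $|B|\ge0.98N$ is large,
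\[
e(G-S)\le\frac{(|B|+2)^2}{4}+2\ell+2j+1\le\frac{(|B|+2+j)^2}{4}+2\ell-5=\varphi(n').\qedhere
\]
\end{proof}

Finally, Claim~\ref{cl:ear}(iii) gives
\[
\varphi(n)-\varphi(n')=\frac{|S|(2N+4-|S|)}{4}\ge0.43N|S|\ge e(G)-e(G-S).
\]
Together with Claim~\ref{cl:count}, this shows that $e(G)\le\varphi(n)$ and proves Theorem~\ref{thm:exact}.\qed

\section{Remarks}\label{sec:remarks}

The constant $K$ in Theorem~\ref{thm:asym} must grow as $\gamma\to0$. Fix an even $t\ge2$. Choose $\lfloor\frac{n}{t+2}\rfloor$ vertices of $H$ at pairwise distance at least $t+2$, and make them a clique. Every cycle other than $H$ omits an edge of $H$, and with it at least $t+1$ vertices of degree two. Thus $f(n,n-t)\ge(1-o(1))\frac{n^2}{2(t+2)^2}$, whereas $\Phi(n,n-t)=\frac{t^2}{2}$ for large $n$.

The constant $\frac13$ in Theorem~\ref{thm:exact} cannot be increased. For $\frac n3\le\ell\le\frac n2$ we have $g(N,\ell)-\frac{N^2}{4}=\frac{(3\ell-n)^2}{4}$, so Lemma~\ref{lem:lower}(i) exceeds the formula when $(\frac13+c)n\le\ell\le\frac n2$ and $n$ is large.

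Our bounds also have a counting consequence, through the deletion argument of Li, Xu and Zhou~\cite{LXZ}. Removing from each $\ell$-cycle of $G$ one edge outside $H$ shows that $G$ has at least $e(G)-f(n,\ell)$ cycles of length $\ell$. They proved Hilton's bound of $n-\ell+2$ such cycles for hamiltonian graphs of order $n\ge440$ with more than $\lfloor\frac{n^2}{4}\rfloor+1$ edges. By Theorem~\ref{thm:asym}, the same bound holds as soon as $e(G)\ge\Phi(n,\ell)+\gamma n^2$ and $n-\ell$ is large in terms of $\gamma$.

We have not determined $f(n,\ell)$ when $n-\ell$ is even and bounded, nor its lower-order terms in the last two cases of the definition of $\Phi$. In particular, for even $\ell=o(n)$, Theorem~\ref{thm:asym} says only that $f(n,\ell)=o(n^2)$.

\appendix
\section{Appendix}

Here we verify the properties of $g$ used in Section~\ref{sec:asym}.

\begin{lemma}\label{lem:g}
Let $0<\ell\le n$, $N=n-\ell$, and $x,\theta\ge0$.
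\begin{itemize}
\item[(i)] $g(x,\ell)$ is the maximum of $\frac12\sum x_i^2$ over finite sequences with $0\le x_i\le\ell$ and $\sum x_i\le x$.
\item[(ii)] If $0\le x_i\le\ell+\theta$ and $\sum x_i\le\min\{n,x+\theta\}$, then $\frac12\sum x_i^2\le g(x,\ell)+2\theta n$. In particular, $g(x,\ell)\le g(x,\ell-1)+2n$ for $x\le n$ and $\ell\ge2$.
\item[(iii)] Let $n$ be odd. If $\ell$ is odd, then $\Phi(n,\ell)=\max\{g(N,\ell),\frac{N^2}{4}\}$. If $\ell$ is even, then $\Phi(n,\ell)=\max\{g(N,\ell),\frac12g(n,\ell)\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If two terms lie strictly between $0$ and $\ell$, move weight from the smaller to the larger until one of them reaches $0$ or $\ell$. This increases the sum of squares. The process ends at the value $g(\sum x_i,\ell)\le g(x,\ell)$, and $g(x,\ell)$ is attained by definition.

(ii) Replacing each $x_i$ by $\min\{x_i,\ell\}$ lowers $\frac12\sum x_i^2$ by at most $\theta\sum x_i\le\theta n$. Reducing the sum further to at most $x$ costs at most $\theta\ell\le\theta n$. Now apply (i).

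(iii) If $N\ge2\ell$, then $g(N,\ell)\le\frac{N\ell}{2}\le\frac{N^2}{4}$. If $N\le2\ell$, then (i) with two terms equal to $\frac N2$ gives $g(N,\ell)\ge\frac{N^2}{4}$. This proves the first identity. For the second, note that $g(n,\ell)=g(N,\ell)+\frac{\ell^2}{2}$. Hence $\frac12g(n,\ell)\ge g(N,\ell)$ if and only if $N\le\ell$, and in that case $\frac12g(n,\ell)=\frac{\ell^2+N^2}{4}$.
\end{proof}

\end{document}
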